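\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Zb}{\overline{Z}}

\begin{document}

\title[Complexes on eight vertices]{Fundamental groups of complexes on eight vertices, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Govc, Marzantowicz, Michalak and Pave\v si\'c used a large computer search to classify the fundamental groups of simplicial complexes with at most $8$ vertices. We prove their theorem by hand. Up to free factors, and with two explicit exceptions, such a complex may be assumed to contain a tetrahedron. Contracting it leaves a presentation whose relations are read off a small graph immersed in the complete graph on four vertices, and these presentations can be analyzed directly.
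\end{abstract}

\maketitle

\section{Introduction}

There are more than $10^{18}$ nonisomorphic simplicial complexes on at most $8$ vertices, yet up to free factors they have only seven fundamental groups. This was discovered by D.~Govc, W.~Marzantowicz, {\L}.\,P.~Michalak and P.~Pave\v si\'c \cite[Theorem 4.8]{GMMP}. The purpose of this paper is to give an elementary proof of their result:\\[2mm]
{\bf Theorem \ref{thm:main}} \emph{Every connected simplicial complex on at most $8$ vertices has fundamental group $G\ast F_r$, where $F_r$ is free of rank $0\le r\le 21$ and $G$ is one of
\begin{itemize}
\item the cyclic groups $1$, $\ZZ_2$, $\ZZ_3$, $\ZZ_4$,
\item the torus group $\ZZ\times\ZZ$ or the Klein bottle group $\ZZ\rtimes\ZZ$,
\item the braid group $B_3$.
\end{itemize}
Each of these groups $G$ occurs with $r=0$.}

\medskip
The trivial group, which accounts for the free groups, is left implicit in the statement in \cite{GMMP}.

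\subsection{Prior work.}
The proof in \cite{GMMP} starts from a census of about seven million complexes on $7$ vertices and attaches cones to them. It evaluates about $1.45\times10^{10}$ presentations in $562$ CPU hours. Faster computations, described in \cite[Remark 4.9]{GMMP}, cover the non-cyclic groups only. We know of no other proof. The classification was applied in \cite{GMMP} to the Poincar\'e sphere, improving a bound that B.~Bagchi and B.~Datta \cite{BD} had derived from a study of acyclic complexes on $7$ vertices. More recently G.~Lim \cite{Lim} applied it to the $3$-torus, and S.~Lee, G.~Lim and E.~Nevo \cite{LLN} used the $7$-vertex results of \cite{GMMP} to show that the $3$-torus needs $15$ vertices.

We borrow two ideas from \cite{GMMP}. One is to contract a contractible induced subcomplex: our Lemma \ref{lem:contract} is an explicit case of their Proposition 3.2(b), which they also apply to splittings into $4+4$ vertices in order to prune a search. The other is to let triangles force and forbid one another in a complex without free edges, as they do for $6$ and $7$ vertices. We also use the folding of graphs introduced by J.~Stallings \cite{St}. One case of Lemma \ref{lem:twelve} reproves an instance of G.~Ringel's theorem \cite{Ri} that the closed surface of Euler characteristic $-1$ has no $8$-vertex triangulation. Finally, condition (H1) below is known in hypergraph theory as $K_4^-$-freeness; see \cite{FPVV} for the asymptotic counterpart of the problem in Section \ref{sec:hollow}.

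\subsection{Our contributions.}
The proof has two steps. First we show that a $3$-simplex can be inserted into the complex at the cost of free factors, unless the complex reduces to one of two examples with a symmetry of order $7$. Next we contract the $3$-simplex. The relations are then carried by the union of four subgraphs of the complete graph on the remaining four vertices. After folding, there is room for only a few configurations.

All cases are treated in the text. We use only the Seifert--van Kampen theorem, the Grushko decomposition and the classification of surfaces. In particular, no classification of complexes on fewer vertices is needed.

\subsection{Organization of the paper.}
Section \ref{sec:basic} fixes terminology. The two steps occupy Sections \ref{sec:hollow} and \ref{sec:tetra}. In Section \ref{sec:main} we deduce the theorem and realize the seven groups.

\section{Basic facts and notions}\label{sec:basic}

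A \emph{triangle} of a complex is a $2$-simplex, and a \emph{cycle} of a graph is a simple cycle. We write $\pi(K)$ for the free product of the fundamental groups of the components of $K$.

Two groups $G,H$ are \emph{equivalent}, $G\sim H$, if $G\ast F_r\cong H\ast F_s$ for some $r,s$. A group is \emph{listed} if it is equivalent to one of the seven groups in the theorem. The Grushko decomposition \cite{SW} expresses a finitely generated group as $G_1\ast\dots\ast G_m\ast F_r$, with each $G_i$ nontrivial, freely indecomposable and not infinite cyclic; the number $r$ is unique, and so are the $G_i$ up to order and isomorphism. Our six nontrivial groups have nontrivial centre, so they are freely indecomposable. Hence \emph{a listed group is isomorphic to $G\ast F_r$ with $G$ one of the seven groups}.

We will use the standard presentations
\[
\ZZ\rtimes\ZZ=\langle a,b\mid a^2b^2\rangle\cong\langle a,b\mid abab^{-1}\rangle,\qquad
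B_3=\langle a,b\mid a^2b^3\rangle\cong\langle a,b\mid aba=bab\rangle .
\]
A group $\langle t\mid t^{m_1},t^{m_2},\dots\rangle$ with all $|m_j|\le4$ is called \emph{small cyclic}. It is infinite cyclic or has order at most $4$, so it is listed.

Call a complex \emph{hollow} if it has exactly $8$ vertices and dimension at most $2$, every edge lies in at least two triangles, and every four vertices induce a subcomplex with a component that is not simply connected.

\begin{lemma}\label{lem:reduce}
For every complex $K$ on at most $8$ vertices there is a complex $K'$ on $8$ vertices, with $\pi(K')\sim\pi(K)$, that is hollow or contains a $3$-simplex.
\end{lemma}

\begin{proof}
Adding or deleting an edge that lies in no triangle preserves $\pi$ up to equivalence, and so does a collapse. Pass to the $2$-skeleton, add isolated vertices until there are $8$, and delete or collapse edges until each lies in at least two triangles. If the result is not hollow, some four vertices induce a subcomplex with simply connected components. Add edges to make this subcomplex connected and simply connected, and attach the $3$-simplex along it. By the Seifert--van Kampen theorem the last step does not change $\pi$.
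\end{proof}

\section{Hollow complexes}\label{sec:hollow}

\begin{example}\label{ex:E}
Let $E_1$ and $E_2$ have vertex set $\ZZ_7\cup\{\infty\}$ and, for $i\in\ZZ_7$, the triangles
\begin{align*}
E_1:&\quad \{i,i+1,i+4\},\quad\{i,i+1,i+2\},\quad\{i,i+2,\infty\};\\
E_2:&\quad \{i,i+1,i+3\},\quad\{i,i+2,i+3\},\quad\{i,i+1,\infty\}.
\end{align*}
With $\infty$ removed, $E_1$ collapses onto the $7$-cycle with steps $i\to i+4$. The edge $i\to i+1$ becomes two steps and the edge $i\to i+2$ becomes four. So the link of $\infty$ winds four times around the cycle, and $\pi_1(E_1)\cong\ZZ_4$. The complex $E_2$ is the $7$-vertex torus with a disc attached along a simple closed curve. Such a curve is trivial or primitive in $\ZZ\times\ZZ$, so $\pi_1(E_2)$ is listed too.
\end{example}

We will show that there are no other hollow complexes. Throughout this section $K$ is hollow, and $N(xy)$ is the set of vertices $z$ for which $xyz$ is a triangle. The definition has three consequences.
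\begin{itemize}
\item[(H1)] No four vertices carry three or more triangles.
\item[(H2)] If $z,w\in N(xy)$ are distinct, then $zw$ is an edge.
\item[(H3)] Two different non-edges are disjoint.
\end{itemize}
If (H1) or (H2) failed, four vertices would induce a disc or a sphere. If $uv$ and $uw$ were non-edges, take $x\in N(vw)$ if $vw$ is an edge, and any fourth vertex $x$ otherwise. Then $u,v,w,x$ induce a subcomplex with simply connected components.

\subsection{Complexes with a missing edge}

\begin{lemma}\label{lem:complete}
Any two vertices of $K$ are joined by an edge.
\end{lemma}

\begin{proof}
Let $uu'$ be a non-edge and let $S$ be the set of the other six vertices. By (H3) the links of $u$ and $u'$ are graphs with vertex set $S$ and minimum degree at least $2$. They have no $3$-cycles by (H1) and no common edge by (H2). Call their edges \emph{red} and \emph{blue}, respectively, and call the other pairs in $S$ \emph{plain}. By the degree bound, the plain pairs are disjoint. Together with (H1), this shows that every triangle inside $S$ has one red, one blue and one plain side.

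Every coloured pair lies in a triangle inside $S$, so it meets a plain pair. Hence there are three plain pairs $P_1,P_2,P_3$, and each vertex has two red and two blue neighbours. The four pairs between $P_i$ and $P_j$ are covered by triangles inside $P_i\cup P_j$. By (H1) there are exactly two of these, and they have the same plain side. Write $P_i\to P_j$ if this side is $P_i$. In that case $P_j$ is an edge too, by (H2). Thus every plain pair lies in a triangle and so emits an arrow, and the three arrows form a directed cycle.

If $P_i\to P_j$, each vertex of $P_j$ has one red and one blue neighbour in $P_i$, and therefore also in the third plain pair. So between any two plain pairs the red and the blue edges are the two perfect matchings. Following the red or the blue matchings around the cycle gives two permutations of $P_1$ of opposite parity. One of them is the identity, which yields a $3$-cycle in a link, a contradiction.
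\end{proof}

\subsection{Complexes with a complete $1$-skeleton}
We now know that $|N(xy)|\ge2$ for all $28$ pairs $xy$.

\begin{lemma}\label{lem:three}
The maximum of $|N(xy)|$ is $3$.
\end{lemma}

\begin{proof}
The sum of all $|N(xy)|$ is divisible by $3$, so they are not all equal to $2$. Suppose that $|N(uv)|\ge4$. For $i\in N(uv)$, the nonempty sets $N(ui)\setminus\{v\}$ and $N(vi)\setminus\{u\}$ are disjoint from each other and from $N(uv)$, by (H1). So exactly two vertices $a,b$ lie outside $N(uv)\cup\{u,v\}$, and $i$ is of one of two kinds: either $uia,vib$ or $uib,via$ are triangles. If $i,j$ are of the same kind, (H1) excludes $u,v,a,b$ from $N(ij)$, so $N(ij)=N(uv)\setminus\{i,j\}$. There are at least two such pairs $ij$. They give three triangles on the four vertices of $N(uv)$, contrary to (H1).
\end{proof}

\begin{proposition}\label{prop:hollow}
Every hollow complex is isomorphic to $E_1$ or $E_2$.
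\end{proposition}

\begin{proof}
It suffices to find a copy of $E_1$ or $E_2$ in $K$. Indeed, if $xyz$ is not a triangle of the copy, then two of the sets $N(xy),N(yz),N(xz)$, taken in the copy, must meet, since each contains two of the other five vertices. So (H1) forbids $xyz$ in $K$.

Let $N(uv)=I=\{1,2,3\}$, and let $O$ consist of the other three vertices. By (H1), neither $u$ nor $v$ forms a triangle with a pair in $I$. If $I$ is a triangle, each pair in $I$ needs a further triangle, and each vertex of $O$ supplies at most one. If not, each pair needs two and each vertex of $O$ supplies at most two. So we may write $O=\{1',2',3'\}$ in such a way that, whenever $\{i,j,k\}=I$,
\begin{equation}\label{eq:types}
N(ij)=\{k,k'\}\ \text{ if $I$ is a triangle},\qquad N(ij)=\{i',j'\}\ \text{ if it is not}.
\end{equation}

Form a table with rows $I$ and columns $O$. Enter $u$ in position $(i,x)$ if $uix$ is a triangle, and $v$ if $vix$ is. By (H1) no position receives both letters. Since $ui$ and $vi$ lie in two triangles each, \emph{every row contains both letters}. Let $\Lambda_u$ be the graph on $O$ whose edges are the pairs forming a triangle with $u$. It is not a $3$-cycle, by (H1). For $x\in O$, the set $N(ux)$ consists of the rows with a $u$ in column $x$ and the neighbours of $x$ in $\Lambda_u$. Define $\Lambda_v$ likewise.

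\smallskip
{\bf Case 1:} \emph{$uv$ can be chosen so that $I$ is not a triangle.} By \eqref{eq:types} and (H1) we have $N(i'j')\subseteq\{k,k',u,v\}$, and
\begin{itemize}
\item[(a)] a letter in a diagonal position $(i,i')$ is not repeated in its column.
\end{itemize}
It follows that
\begin{itemize}
\item[(b)] if $x$ is isolated in $\Lambda_u$, both off-diagonal entries of column $x$ are $u$; similarly for $v$.
\end{itemize}
We will derive the entries shown in one of these two tables:
\[
\begin{array}{c|ccc}&1'&2'&3'\\\hline 1&v&v&u\\2&u&u&v\\3&u&v&\end{array}
\qquad\qquad
\begin{array}{c|ccc}&1'&2'&3'\\\hline 1&&u&v\\2&u&v&\\3&v&&u\end{array}
\]

Suppose that $O$ is a triangle. By (H1), $\Lambda_u$ and $\Lambda_v$ have at most one edge each. By (b) they have no common isolated vertex, so say $1'$ is isolated in $\Lambda_u$ and $2'$ in $\Lambda_v$. Then (b) gives four entries, and these force $N(v1')=\{1,3'\}$ and $N(u2')=\{2,3'\}$. Rows $1$ and $2$ receive their missing letters in column $3'$, and we have the first table. Also $N(1'2')=\{3,3'\}$. The $21$ triangles found form $E_1$, with
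\[
(u,2,2',3,1',1,v,3')=(0,1,2,3,4,5,6,\infty).
\]

Suppose that $O$ is not a triangle, so that $N(i'j')\subseteq\{k,u,v\}$. By (H1),
\begin{itemize}
\item[(c)] if $k,u\in N(i'j')$, the $u$ of row $k$ is on the diagonal; similarly for $v$.
\end{itemize}
In particular $|N(i'j')|=2$. If $1'$ were isolated in $\Lambda_u$, then $1'2',1'3'\in\Lambda_v$, so $N(2'3')=\{1,u\}$, and (b) and (c) would contradict (a) in column $1'$. Thus $\Lambda_u$, and likewise $\Lambda_v$, has exactly two edges. Every pair in $O$ belongs to at least one of the two graphs, so we may assume that
\[
N(1'2')=\{3,u\},\qquad N(1'3')=\{2,v\},\qquad N(2'3')=\{u,v\}.
\]
Now (c) and (a) give rows $2$ and $3$ of the second table. Since $N(12')\subseteq\{2,u,v\}$ and $N(13')\subseteq\{3,u,v\}$, (a) also gives row $1$. The $21$ triangles found form $E_2$, with
\[
(u,2',2,1',3,3',v,1)=(0,1,2,3,4,5,6,\infty).
\]

\smallskip
{\bf Case 2:} \emph{every three-element set $N(xy)$ is a triangle.} We derive a contradiction. By \eqref{eq:types}, each side of such a triangle lies in exactly two triangles. By \eqref{eq:types} and (H1),
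\begin{itemize}
\item[(d)] the two off-diagonal positions of a column do not hold the same letter;
\item[(e)] $N(ii')$ meets $O$, since it misses $I$ and contains at most one of $u,v$.
\end{itemize}

Suppose that $\Lambda_u$ and $\Lambda_v$ both have two edges. Then $O$ is not a triangle, and by (e) the pairs in $O$ lie in at least $2+2+3$ triangles. So one of them, $xy$, lies in three, and the triangle $N(xy)$ is $123$ or some $uvi$. The first possibility violates (H1) by \eqref{eq:types}. So does the second, since row $i$ has a letter in column $x$ or $y$. We may therefore assume that $\Lambda_v$ has at most one edge.

If $\Lambda_v$ has no edge, every column contains two $v$'s, so every row and every column contains exactly two. The triangles $N(v1),N(v2),N(v3)$ then make $\Lambda_u$ a $3$-cycle, which is impossible.

So let $1'2'$ be the only edge of $\Lambda_v$. Column $3'$ contains two $v$'s, and by (d) we may assume that they are in rows $1$ and $3$ and not in row $2$. Columns $1'$ and $2'$ each contain a $v$, in different rows by (H1). Thus we may write $\{1,3\}=\{i,l\}$ and $\{1',2'\}=\{y,z\}$ so that row $i$ has $v$ in columns $y$ and $3'$, and hence $u$ in column $z$. Then $N(vi)=\{u,y,3'\}$ is a triangle, and $|N(uy)|=2$.

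By (H1) neither $iy3'$ nor $iyz$ is a triangle, so $iz3'$ is one by (e). Hence $uz3'$ is not, and $N(u3')=\{y,2\}$. Row $2$ has a $v$ in column $1'$ or $2'$, so $21'2'$ is not a triangle, and $22'3'$ is one by (e). The triangles $u23'$ and $22'3'$ exclude $u22'$ and $u2'3'$. In particular $y=1'$ and $z=2'$. By (d), $l\notin N(u2')$, so $N(u2')=\{i,1'\}$, and therefore $N(u1')=\{2',3'\}$. Now row $l$ contains no $u$, a contradiction.
\end{proof}

\section{Complexes containing a tetrahedron}\label{sec:tetra}

\subsection{Diagrams}
Suppose that $K$ contains a $3$-simplex $b_1b_2b_3b_4$, and let $L$ be the subcomplex induced on the other vertices. Let $Z_k$ be the $1$-skeleton of the intersection of $L$ with the link of $b_k$. Form a graph $Z$ from the disjoint union of $Z_1,\dots,Z_4$ by gluing the copies of a vertex $a$ in $Z_k$ and $Z_l$ whenever $ab_kb_l$ is a triangle. There is a natural map $Z\to L$.

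\begin{lemma}\label{lem:contract}
If $L$ is connected and $Z$ has $c\ge1$ components, then $\pi_1(K)\cong G\ast F_{c-1}$, where $G$ is obtained from $\pi_1(L)$ by killing the images of the cycles of $Z$.
\end{lemma}

\begin{proof}
Contract the $3$-simplex, a spanning tree of $L$, and one edge between them. Then $\pi_1(K)$ is generated by the edges $g_{aa'}$ of $L$ and the edges $h_{ak}$ from $a$ to $b_k$, one of the latter being trivial. Besides the relations of $\pi_1(L)$, we have $h_{ak}=h_{al}$ for each triangle $ab_kb_l$ and $h_{ak}=g_{aa'}h_{a'k}$ for each triangle $aa'b_k$. This leaves one generator $h$ for each vertex of $Z$ and one relation for each edge. A spanning forest of $Z$ eliminates all but one $h$ in each component, and the remaining edges kill their fundamental cycles.
\end{proof}

From now on $A$ is the complete graph on $\{1,2,3,4\}$. A \emph{diagram} is a pair $(\cT,Z)$, where $\cT$ is a set of $3$-cycles of $A$, and $Z$ is obtained from the disjoint union of four subgraphs $Z_1,\dots,Z_4$ of $A$, the \emph{sheets}, by gluing some vertices with the same label in $A$. Its group $G$ is obtained from $\pi_1(A)$ by killing $\cT$ and the images of the cycles of $Z$. The sheets partition the edges of $Z$ and each embeds in $A$, so \emph{every edge of $A$ is covered at most four times}.

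We will prove that $G$ is always listed. We may assume that $Z$ has no isolated vertices, and that $\cT$ contains all $3$-cycles that are trivial in $G$; we call these \emph{flat}. We may also assume that the diagram is \emph{minimal}, meaning that $Z$ has the fewest edges among all diagrams with an equivalent group.

\begin{lemma}\label{lem:minimal}
A minimal diagram has the following properties.
\begin{itemize}
\item[(M1)] Different edges at a vertex of $Z$ have different images in $A$.
\item[(M2)] Every edge of $Z$ lies on a cycle.
\item[(M3)] An edge of $A$ on no flat $3$-cycle is not covered exactly once.
\end{itemize}
In particular, every vertex of $Z$ has degree $2$ or $3$.
\end{lemma}

\begin{proof}
If two edges violate (M1), glue their other ends and delete one of them. This fold does not change $G$. Neither does the deletion of an edge that violates (M2). Suppose that $e$ violates (M3), with preimage $\tilde e$. Choose a spanning tree of $A$ avoiding $e$ and a spanning forest of $Z$ avoiding $\tilde e$. Then the generator $e$ occurs just once in the relators, namely in that of $\tilde e$. Deleting $\tilde e$ therefore replaces $G$ by $G\ast\ZZ$.
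\end{proof}

\subsection{Diagrams with a flat $3$-cycle}

\begin{lemma}\label{lem:flat}
The group of a minimal diagram with $\cT\ne\varnothing$ is listed.
\end{lemma}

\begin{proof}
Let $123$ be flat. Contracting it turns $A$ into a graph with two vertices and three edges $x_i$, oriented from $4$ to $i$. In computing $G$ we may set any one $x_i$ equal to $1$. If a second $3$-cycle, say $124$, is flat, then $x_1=x_2=1$, and $G$ is small cyclic because $x_3$ is covered at most four times. Similarly, if some $x_i$ is not covered, $G$ is the free product of $\ZZ$ and a small cyclic group. So, by (M3), assume that $\cT=\{123\}$ and that each $x_i$ is covered at least twice.

Contract all edges of $Z$ over $123$ and discard isolated vertices. The result $\Zb$ is a bipartite graph with at least six edges, each on a cycle, and its cycles are the relators of $G$. Its \emph{black} vertices are the vertices of $Z$ labelled $4$. Its \emph{white} vertices are components of the part of $Z$ over $123$. The edges at any vertex of $\Zb$ carry different letters $x_i$. At a black vertex this is (M1). If a white vertex had two edges $x_i$, we could glue their ends labelled $i$ without changing $G$, since $123$ is flat, and obtain a minimal diagram violating (M1). Consequently all degrees are $2$ or $3$. There are no double edges, as these would give a second flat $3$-cycle.

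Consider a $3\times4$ board whose cell $(i,k)$ stands for the vertex $i\le3$ of the sheet $Z_k$. \emph{Mark} this cell if $Z_k$ contains $x_i$. The marked cells are the edges of $\Zb$, and those in one column have the same black end. The white vertices are disjoint sets of cells. Each is connected by rook moves, because edges of a sheet stay in a column and gluings stay in a row. A rook-connected set meeting $d$ rows and $d$ columns has at least $2d-1$ cells, and the marked cells of a white vertex lie in different rows and different columns. Hence the white degrees $d$ satisfy $\sum(2d-1)\le12$, and they are
\[
(2,2,2),\quad(3,3),\quad(3,2,2)\quad\text{or}\quad(2,2,2,2).
\]

{\bf Case 1:} \emph{six edges.} Each letter occurs twice, and $\Zb$ is a hexagon or $K_{2,3}$. Up to permuting the letters and inverting them all, a hexagon reads $x_1x_2^{-1}x_3x_1^{-1}x_2x_3^{-1}$ or $x_1x_2^{-1}x_1x_3^{-1}x_2x_3^{-1}$. These give $\ZZ\times\ZZ$ and $\ZZ\rtimes\ZZ$. The graph $K_{2,3}$ gives $x_1x_2^{-1}=x_2x_3^{-1}=x_3x_1^{-1}$, that is, $\ZZ_3$.

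\smallskip
{\bf Case 2:} \emph{seven edges.} The degrees are $(3,2,2)$ on both sides. So $\Zb$ consists of an edge between the two trivalent vertices, say with letter $x_1=1$, and two paths of length $3$ between them. The two paths start with $x_2$ and $x_3$, respectively. If they end with $x_3$ and $x_2$, respectively, both say $x_2x_3=1$, and $G\cong\ZZ$. Otherwise they say that $x_2^2$ is $1$ or $x_3$, and that $x_3^2$ is $1$ or $x_2$. This gives $\ZZ_3$ or $\ZZ_4$, unless the relations are $x_2^2=x_3^2=1$.

We show that the last configuration does not fit on the board. It has black vertices $p,q,r$ and white vertices $W,X,Y$, and the white ends of its edges are as follows:
\[
\begin{array}{c|ccc}&p&q&r\\\hline x_1&W&X&Y\\x_2&X&W&\\x_3&Y&&W\end{array}
\]
Since $|W|\ge5$, one of $X,Y$ has three cells and the other has at most four. Row $1$ has a single unmarked cell $s$. At most one black vertex has its marked cells in two columns; we use the name of any other black vertex for its column.

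Suppose that $p$ occupies one column. By symmetry we may assume that $q$ does too. Column $p$ is fully marked, so $(1,p)$ reaches the rest of $W$ only through $s$. Then $X$ can continue from $(1,q)$ only to $(3,q)$, and from $(2,p)$ only to a third column. So $X$ meets three rows and three columns, contradicting $|X|\le4$.

Thus $p$ occupies two columns $c,c'$. By symmetry let $|X|=3$, with marked cells $(1,q)$ and $(2,c)$. The third cell of $X$ must be $s=(1,c)$, so $(1,c')\in W$. From $(1,r)$ the set $Y$ can continue only to $(2,r)$ and then to $(2,c')$. Its fourth and last cell lies in row $3$ and belongs to $p$, so it is $(3,c')$. This cuts $(1,c')$ off from the rest of $W$, a contradiction.

\smallskip
{\bf Case 3:} \emph{eight edges.} The four white vertices fill the board. Each consists of an unmarked corner, a marked cell in the same row and a marked cell in the same column. A column has no room for two corners, so it has one corner and two marked cells. Black degrees are at most $3$, so the black vertices are exactly the four columns.

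Thus $\Zb$ is a union of disjoint cycles. Suitably oriented, a cycle enters a column in a row $i$, leaves it by the marked cell in a row $j$, passes through the corner in the third row $k$, and enters the next column in row $k$. So the cycles correspond to closed walks on the rows, of total length $4$, in which a step $i\to k$ reads $x_i^{-1}x_j$. Up to symmetry these are $121$ twice, $121$ and $131$, $12121$, or $12131$.

Put $x_1=1$. The walks $121$ and $131$ read $\alpha=x_3x_2^{-1}x_3$ and $\beta=x_2x_3^{-1}x_2$. The elements $w=x_3x_2^{-1}$ and $\beta$ form a basis, and $\alpha=w^3\beta$. The four sets of relators are $\{\alpha\}$, $\{\alpha,\beta\}$, $\{\alpha^2\}$ and $\{w^3\beta^2\}$. They give $\ZZ$, $\ZZ_3$, $\ZZ_2\ast\ZZ$ and $B_3$.
\end{proof}

\subsection{Diagrams without a flat $3$-cycle}
Let the diagram be minimal with $\cT=\varnothing$. If an edge of $A$ is not covered, adding a $3$-cycle through it to $\cT$ only removes a free factor $\ZZ$, and Lemma \ref{lem:flat} applies. By (M3) we may therefore assume in this subsection that \emph{every edge of $A$ is covered at least twice}. So $Z$ has at least $12$ edges. It has no $3$-cycle, so each sheet is a forest or a $4$-cycle. We describe paths in $Z$ by their labels.

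\begin{lemma}\label{lem:twelve}
If $Z$ has $12$ edges, then $G$ is listed.
\end{lemma}

\begin{proof}
Every edge of $A$ is covered exactly twice. Over a vertex $a$ of $A$ there are either two trivalent vertices, in which case we call $a$ \emph{branched}, or three bivalent vertices, one for each pair of edges at $a$. In both cases every path of length $2$ centred at $a$ lifts to $Z$. Note also that if $Z$ has no $4$-cycle, every sheet is a tree with three edges.

\smallskip
{\bf Case 1:} \emph{at least three vertices, say $2,3,4$, are branched.} The part of $Z$ over the $3$-cycle $t=234$ is a double cover without $3$-cycles, hence a hexagon. The paths $213$ and $314$ have lifts with ends on this hexagon. So $t$ generates $G$, and $t^2=1$.

\smallskip
{\bf Case 2:} \emph{only $3$ and $4$ are branched.} Then $Z$ consists of two disjoint edges over $34$ and four arcs with ends on them: $\alpha=314$, $\beta=324$, and either $\gamma=3123$, $\delta=4124$ or $\gamma=3124$, $\delta=4123$. Contract $34$ and its two lifts. Then $\alpha,\beta,\gamma$ form a basis of $\pi_1(A)$, and $\delta=\alpha^{-1}\gamma\beta^{\pm1}$. The graph $Z$ now has two vertices, joined by $\alpha$ because $134$ is not flat. So the relations set each of $\beta,\gamma,\delta$ equal to $1$, $\alpha$ or $\alpha^{-1}$, and $G$ is small cyclic.

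\smallskip
{\bf Case 3:} \emph{only $4$ is branched.} By (M2) the two trivalent vertices $p,q$ are joined by three arcs. Between its first and last edge, each arc takes at least one step around $123$, without turning back. At most three edges remain, too few for another component. So the numbers of steps are $(2,2,2)$, $(1,1,4)$ or $(1,2,3)$.

The three walks around $123$ have different initial labels and different final labels. In the first two cases none is closed, so we may assume that they lead from $i$ to $i+1$ modulo $3$. Contract the edges of $A$ at $4$ and put $\alpha=12$, $\beta=23$, $\gamma=31$. The relations are $\alpha\beta=\beta\gamma=\gamma\alpha$ in the first case and, up to rotation, $\alpha\beta\gamma\alpha=\beta=\gamma$ in the second. They reduce to $\alpha\beta\alpha=\beta\alpha\beta$ and $(\alpha\beta^2)^2=\beta^3$, so $G\cong B_3$.

The case $(1,2,3)$ is impossible. Let the longest arc be $412314$, from $p$ to $q$. The other two are then $4234$ and $43124$, or $4324$ and $42134$. The sheet containing the middle edge of the longest arc is $4123$ or $2314$; by symmetry let it be $4123$. The next sheet must be $3142$, passing through $q$. The remaining six edges form a path from $q$, labelled $4324312$ or $4312432$. Its halves must be the other two sheets, but $4324$ and $2432$ do not embed in $A$.

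\smallskip
{\bf Case 4:} \emph{no vertex is branched.} Then $Z$ consists of $c$ disjoint cycles. Attaching discs to $A$ along them gives a closed surface with fundamental group $G$ and Euler characteristic $c-2$. If $c\ge2$, then $G$ is listed.

Suppose that $c=1$. The sheets are four consecutive paths of length $3$. Each label has total degree $6$, so it is an end of exactly two of them. We may thus assume that the $i$th sheet leads from $i$ to $i+1$ modulo $4$. Its middle edge is the side $\{i+2,i+3\}$ of the square $1234$. Its outer edges are either the two diagonals or the two sides adjacent to the middle edge. Exactly two sheets use the diagonals, and by (M1) they are not consecutive. The other two sheets then have the same outer edges. Each of these is also a middle edge, so it is covered three times, a contradiction.
\end{proof}

\begin{lemma}\label{lem:more}
If $Z$ has more than $12$ edges, then $G$ is listed.
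\end{lemma}

\begin{proof}
Some sheet is a $4$-cycle, say $Z_1=1234$. No two sheets are the same $4$-cycle of $A$, for we could delete an edge from one of them without changing $G$.

\smallskip
{\bf Case 1:} \emph{another sheet is a $4$-cycle}, say $Z_2=1243$. Let $f$ be the signed count of the edges of a walk along the third $4$-cycle $C=1423$. Then $f/2$ identifies the quotient of $\pi_1(A)$ by $Z_1$ and $Z_2$ with $\ZZ$. If $C$ is a sheet, then $|G|\le2$. Otherwise $Z_3$ and $Z_4$ are forests, with at most six edges together. The cycles $Z_1$ and $Z_2$ are disjoint, since degrees are at most $3$, and $|f|\le1$ on every path in either of them. Contract each to a point. Every cycle of the resulting graph lifts to a closed walk in $Z$ with $|f|\le1+1+6$. So $G$ is small cyclic.

\smallskip
{\bf Case 2:} \emph{the other sheets are forests.} Then they are spanning trees and $Z$ has $13$ edges. Call an edge of $Z$ a \emph{side} if it lies over the cycle $1234$, and a \emph{diagonal} if it lies over $x=13$ or $y=24$. There are at least eight sides, so there are four or five diagonals. By (M1), no two diagonals meet and no further side meets $Z_1$. A tree sheet with two diagonals is a path diagonal--side--diagonal, which we call a \emph{zigzag}.

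Contract all sides and discard isolated vertices to obtain a graph $\Zb$. Its cycles are the relators of $G$ in the generators $x,y$. Every edge lies on a cycle, and there are no loops since $\cT=\varnothing$. If an $x$-edge and a $y$-edge form a $2$-cycle, then $y=x^{\pm1}$ and no cycle has length $5$, so $G$ is small cyclic. Assume that there is no such mixed $2$-cycle. In particular, no zigzag has both ends on $Z_1$.

\emph{Five diagonals.} The trees are two zigzags and a tree $R$ with one diagonal, say $x$. Every leaf of a tree is glued to another sheet. In all three trees the vertices $1$ and $3$ carry a diagonal. Hence the $x$-ends of the zigzags are glued to the vertices $1$ and $3$ of $Z_1$, one to each, and the vertices $1$ and $3$ of $R$ are glued to nothing. So $R$ is a path from $2$ to $4$, and the $y$-ends of the zigzags are glued to its two ends. Any further gluing would make two diagonals meet or create a vertex of degree at least $4$. Thus $Z$ is $Z_1$ together with one arc, which reads $xyx^{\pm1}yx$ for a suitable orientation of $y$. This word is conjugate to $x(xy)^2$ or $x^3(x^{-1}y)^2$, so $G$ is $\ZZ$ or $B_3$.

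\emph{Four diagonals.} Each of $x,y$ occurs twice. If $\Zb$ is a $4$-cycle, its word reduces up to symmetry to $1$, $x^2$, $x^2y^2$, $(xy)^2$, $xyxy^{-1}$ or $xyx^{-1}y^{-1}$, and $G$ is listed. Otherwise $\Zb$ has a $2$-cycle, say formed by the $x$-edges, which reads $1$ or $x^{\pm2}$. If the $y$-edges form a path between its two vertices, then $x$ equals $1$ or $y^{\pm2}$, and $G$ is small cyclic. If not, the $y$-edges form a second $2$-cycle, and $G$ is listed unless the two relators are $x^2$ and $y^2$.

Suppose that they are. Some sheet $P$ is a zigzag, so the two $2$-cycles share a vertex, namely the component of sides that contains the middle edge of $P$. This component is not $Z_1$, and it contains all four labels, so it has at least three sides. Each of the other two vertices of $\Zb$ contains two opposite labels, hence at least two sides. Only five sides lie outside $Z_1$, so one of these two vertices consists of exactly two sides. Thus $Z$ contains an arc diagonal--side--side--diagonal with bivalent interior vertices, in which the first edge belongs to $P$ and the second does not. The sheet of the second edge must consist of the last three edges of this arc. But these lie over a $3$-cycle of $A$, a contradiction.
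\end{proof}

\section{Complexes on at most $8$ vertices}\label{sec:main}

\begin{theorem}\label{thm:main}
Every connected simplicial complex on at most $8$ vertices has fundamental group $G\ast F_r$, where $0\le r\le21$ and $G$ is one of
\[
1,\quad\ZZ_2,\quad\ZZ_3,\quad\ZZ_4,\quad\ZZ\times\ZZ,\quad\ZZ\rtimes\ZZ,\quad B_3.
\]
Each of these groups $G$ occurs with $r=0$.
\end{theorem}

\begin{proof}
Given such a complex $K$, take $K'$ as in Lemma \ref{lem:reduce}. If $K'$ is hollow, its group is listed by Proposition \ref{prop:hollow} and Example \ref{ex:E}. If $K'$ contains a $3$-simplex, add all missing edges. By Lemma \ref{lem:contract} its group is equivalent to that of a diagram, which is listed by Lemmas \ref{lem:flat}, \ref{lem:twelve} and \ref{lem:more}. Thus $\pi_1(K)\cong G\ast F_r$. Since $\pi_1(K)$ is generated by at most $\binom82-7=21$ elements and maps onto $\ZZ^r$, we have $r\le21$.

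A point realizes the trivial group. For the others, take a connected complex $L$ on at most four vertices and a closed walk in $L$, cut into $m\le4$ simple paths $P_1,\dots,P_m$. Let $a_k$ be the final vertex of $P_k$. Add to $L$ a $3$-simplex $b_1b_2b_3b_4$, the cones $b_k\ast P_k$ and the triangles $a_kb_kb_{k+1}$, with indices modulo $m$. The graph $Z$ of this complex is a single cycle. By Lemma \ref{lem:contract}, the fundamental group is $\pi_1(L)$ modulo the walk. The following choices give the six groups; the last three words are those met in Cases 1 and 3 of Lemma \ref{lem:flat}.
\[
\begin{array}{c|l|l}
G&L&P_1,\dots,P_m\\\hline
\ZZ_2&\text{the $3$-cycle }123&123,\ 312,\ 231\\
\ZZ_3&\text{the $4$-cycle }1234&1234,\ 4123,\ 3412,\ 2341\\
\ZZ_4&\text{triangles }123,124\text{ and edge }34&1342,\ 2341,\ 1342,\ 2341\\
\ZZ\times\ZZ&\text{triangle }123\text{ and edges }14,24,34&412,\ 2431,\ 1423,\ 34\\
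\ZZ\rtimes\ZZ&\text{triangle }123\text{ and edges }14,24,34&412,\ 2413,\ 342,\ 234\\
B_3&\text{triangle }123\text{ and edges }14,24,34&1432,\ 2431,\ 1423,\ 3421
\end{array}
\]
This completes the proof.
\end{proof}

\begin{remark}
No group in Theorem \ref{thm:main} is perfect and nontrivial. From this fact it is deduced in \cite{GMMP}, by removing a facet, that a triangulated homology $3$-sphere with nontrivial fundamental group has at least $13$ vertices. That bound is therefore also independent of computer calculations.
\end{remark}

\end{document}
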